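\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Gbar}{\overline{G}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\title[Compact generation for algebraic groups]{A short proof of the
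  compact generation theorem for algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Hall and Rydh determined the group schemes $G$ of finite type over a field
  for which $\Dqc(BG)$ is compactly generated, and those for which one
  generator suffices. We give a short proof that uses neither Grothendieck
  duality nor the structure theory of anti-affine groups. The negative half of
  the theorem is reduced to a dimension count for elementary abelian
  $p$-groups.
\end{abstract}
\maketitle

\section*{Introduction}
This article gives a new proof of the main theorem of \cite{HR15}. It rests on
two observations about an algebraic group $G$:
\begin{enumerate}
\item the projection formula turns representations of a suitable subgroup with
  proper quotient into compact generators for $G$; and
\item in characteristic $p$, one non-zero compact object is enough to bound the
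  ranks of the elementary abelian $p$-subgroups of $G$.
\end{enumerate}

\subsection*{Compact generation}
For an algebraic stack $X$, we write $\Dqc(X)$ for the derived category of
unbounded complexes on the lisse-\'etale site whose cohomology is
quasi-coherent. The result in question is \cite[Thm.~A]{HR15}.

\begin{maintheorem}[Hall--Rydh]\label{MT}
  Let $G$ be a group scheme of finite type over a field $k$. Put
  $\Gbar=G\otimes_k\kbar$ and $G'=\Gbar^0_{\mathrm{red}}$. The category
  $\Dqc(B_kG)$ is compactly generated exactly when $k$ has characteristic zero
  or $G'$ is semi-abelian. When it is compactly generated, the following hold.
  \begin{enumerate}
  \renewcommand{\theenumi}{\alph{enumi}}
  \item\label{MT:one} Some perfect complex is a compact generator if and only
    if the affinization $\spec\Gamma(G',\Orb_{G'})$ is unipotent.
  \item\label{MT:reps} If $G$ is affine, then the representations of $G$ that
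    are compact in $\Dqc(B_kG)$ generate it.
  \item\label{MT:irreps} If $G$ is linearly reductive, or if $G$ is affine and
    $k$ has characteristic zero, then the irreducible representations of $G$
    form a set of compact generators.
  \end{enumerate}
\end{maintheorem}

Here \emph{semi-abelian} means that the quotient of $G'$ by some normal torus
is an abelian variety. We call an affine group scheme \emph{unipotent} if each
of its non-zero representations has a non-zero fixed vector, and \emph{linearly
reductive} if its representations are semisimple. The condition in
\eqref{MT:one} holds for proper groups and for unipotent groups, among others.

\subsection*{Existence of generators}
The proof in \cite[\S3]{HR15} starts from a compact generation theorem for
stacks with the resolution property \cite[Prop.~8.4]{HR17}. It pushes
generators forward along finite flat morphisms and along a torsor under an
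abelian variety. This requires control of the right adjoint of the
pushforward, which comes from finite duality and from an appendix on
Grothendieck duality for unbounded complexes on stacks. Part \eqref{MT:one}
takes two further d\'evissages and Brion's results on anti-affine groups
\cite{Bri09}.

We use one morphism $f\colon BL\to BG$, and we take the \emph{duals} of the
complexes $\R f_*V$. Maps out of these duals are computed by the projection
formula, so no duality theorem is needed. Generation is tested on a regular
representation. This gives Proposition~\ref{P:generators}, and every existence
statement in Theorem~\ref{MT}, including the one in \eqref{MT:one}, is a
special case of it.

Several ideas are borrowed. The choice of $L$ by Chevalley's theorem, the
passage to irreducible subquotients, and the count of weights for the ``only
if'' part of \eqref{MT:one} come from \cite{HR15}. That dualizing a pushforward
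gives a left adjoint to pullback on perfect complexes is well known; see
\cite[Lem.~4.3]{BLS16}. Exhausting the regular representation by
finite-dimensional ones is a standard device for affine groups; compare the
treatment of quotient stacks in \cite[\S3.3]{BFN10}.

\subsection*{Non-existence of generators}
Neeman found that compact generation fails for representations of $\Ga$ in
characteristic $p$ \cite[Rem.~4.2]{Nee14}. The negative half of
Theorem~\ref{MT} is due to Hall, Neeman and Rydh
\cite[Thm.~1.1, Prop.~3.1]{HNR19}. It is quoted in \cite{HR15}, and the case of
$\Ga$ is also an input to Stefanich's recent work on dualizability
\cite{Ste25}. The proof in \cite{HNR19} compares $\Dqc^+(B\Ga)$ with the
derived category of representations, and then works with modules over
$k[x_1,x_2,\dots]/(x_1^p,x_2^p,\dots)$.

We instead restrict to the finite subgroups $(\Z/p\Z)^n\subseteq\Ga(\kbar)$ and
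let $n$ grow. The inequality that we need (Lemma~\ref{L:rank}) follows from one
exact sequence. Counting arguments of this kind go back to Heller
\cite{Hel59}, and much stronger bounds are known \cite{Car83,ABIM10}; we do not
use them.

No result of \cite{HR15} or \cite{HNR19} is used below. The inputs are the
formal properties of $\Dqc$ listed in Section~\ref{S:formal}, Chevalley's
theorem, and textbook facts on algebraic groups and finite groups.

\section{Derived categories of classifying stacks}\label{S:formal}
In this section, we fix notation and state the general facts that we take as
known. We write $H^i(X,M)=\Hom(\Orb_X,M[i])$, and $\otimes$ is the derived
tensor product. An object $P$ is \emph{compact} if $\Hom(P,-)$ preserves
coproducts. A set of objects \emph{generates} if every non-zero object receives
a non-zero map from a shift of one of them.

Let $G$ be a group scheme of finite type over $k$, and let
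$x\colon\spec k\to B_kG$ be the universal torsor. Quasi-coherent sheaves on
$B_kG$ are representations of $G$, that is, comodules over $\Gamma(G,\Orb_G)$.
Thus $G$ and its affinization have the same representations, and each
representation is the union of its finite-dimensional subrepresentations.

Let $K/k$ be a field extension and let $L\subseteq G_K$ be a closed subgroup
scheme. The quotient $G_K/L$ is a separated scheme of finite type over $K$
\cite[Exp.~VI$_{\mathrm{A}}$, Thm.~3.2]{SGA3}. The base change along $x$ of the
induced morphism $f\colon B_KL\to B_kG$ is $G_K/L\to\spec k$. Hence $f$ is
flat, representable, quasi-compact and separated. For $M\in\Dqc(B_kG)$, the
cohomology sheaf $\cH^i(f^*M)$ is the restriction of $\cH^i(M)\otimes_kK$
to $L$.

\begin{enumerate}
\renewcommand{\theenumi}{F\arabic{enumi}}
\item\label{F:push} Let $f\colon Y\to X$ be a representable, quasi-compact and
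  quasi-separated morphism of algebraic stacks. The right adjoint
  $\R f_*\colon\Dqc(Y)\to\Dqc(X)$ of $\LL f^*$ is the usual derived
  pushforward. It preserves coproducts, commutes with flat base change, and
  satisfies the projection formula
  $\R f_*V\otimes M\simeq\R f_*(V\otimes\LL f^*M)$
  \cite[Lem.~2.5, Thm.~2.6, Cor.~4.12]{HR17}. By adjunction, $\LL f^*$
  preserves compact objects.
\item\label{F:linred} If $S$ is linearly reductive, then
  $H^i(BS,M)=\cH^i(M)^S$ for all $M\in\Dqc(BS)$. Indeed, quasi-coherent sheaves
  on $BS$ have no higher cohomology. This gives the formula when $M$ is bounded
  below, and the general case follows by truncation \cite[Thm.~2.6]{HR17}.
\item\label{F:dual} A perfect complex $P$ on $X$ has a perfect dual $P^\vee$,
  with $P^{\vee\vee}\simeq P$, and $\Hom(P^\vee,M[i])=H^i(X,P\otimes M)$
  naturally in $M$ \cite[Lem.~4.3]{HR17}.
\item\label{F:finite} If $E$ is a finite group and $K$ is an algebraically
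  closed field, then $\Dqc(B_KE)$ is the derived category $\D(K[E])$ of the
  group algebra. Indeed, on a Deligne--Mumford stack one may use the \'etale
  topos \cite[\S1]{HR17}, which here is the category of $E$-sets.
\end{enumerate}

An object $P$ of $\Dqc(B_kG)$ is perfect if and only if $\bigoplus_i\cH^i(P)$
is finite-dimensional, since it is then an iterated extension of shifted vector
bundles. If $P$ is compact, then so is $x^*P$ by \eqref{F:push}, and therefore
$P$ is perfect.

\section{Subgroups and compact objects}\label{S:subgroups}
In this section, we prove the two observations of the introduction. The first
produces generators. The torus $S$ in its statement will be trivial except in
the proof of Theorem~\ref{MT}\eqref{MT:one}.

\begin{proposition}\label{P:generators}
  Let $G$ be a group scheme of finite type over $k$, let $k'/k$ be a finite
  extension, and let $L\subseteq G_{k'}$ be an affine closed subgroup scheme
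  with $G_{k'}/L$ proper. Assume that $L$ is linearly reductive or that $k$ has
  characteristic zero. Let $S\subseteq L$ be a normal torus that acts trivially
  on $W\otimes_kk'$ for every representation $W$ of $G$. Write
  $f\colon BL\to B_kG$ for the induced morphism. Then the complexes
  \[
    P_V=(\R f_*V)^\vee,\qquad
    \text{$V$ an irreducible representation of $L/S$,}
  \]
  are perfect and form a set of compact generators of $\Dqc(B_kG)$.
\end{proposition}
\begin{proof}
  Embed $L$ in a linearly reductive group $L'$, namely $L$ itself or some
  $\GL_n$ in characteristic zero. By \eqref{F:push} for $BL\to BL'$ and
  \eqref{F:linred} for $L'$, the functors $H^i(BL,-)$ preserve coproducts.

  By flat base change, $x^*\R f_*V$ computes the cohomology of a vector bundle
  on the proper $k$-scheme $G_{k'}/L$. Hence $\R f_*V$ is perfect. For
  $M\in\Dqc(B_kG)$, the projection formula and \eqref{F:dual} give
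  \begin{equation}\label{E:key}
    \Hom(P_V,M[i])=H^i(B_kG,\R f_*V\otimes M)=H^i(BL,V\otimes f^*M).
  \end{equation}
  The right-hand side preserves coproducts in $M$, so $P_V$ is compact.

  Now suppose that \eqref{E:key} vanishes for all $i$ and all irreducible
  representations $V$ of $L/S$. By induction on length,
  $H^*(BL,V\otimes f^*M)=0$ for all finite-dimensional representations $V$ of
  $L/S$. The morphism $j\colon BS\to BL$ is affine, because $L/S$ is, and
  $j_*\Orb_{BS}$ is the regular representation of $L/S$. It has countable
  dimension, so it is the union of a chain $V_1\subseteq V_2\subseteq\cdots$ of
  finite-dimensional subrepresentations. The exact sequence
  \[
    0\to\bigoplus_nV_n\xrightarrow{\,1-\mathrm{shift}\,}\bigoplus_nV_n
    \to j_*\Orb_{BS}\to0
  \]
  shows that $H^*(BL,j_*\Orb_{BS}\otimes f^*M)=0$. By the projection formula,
  \eqref{F:linred} and the hypothesis on $S$, we obtain
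  \[
    0=H^i(BS,j^*f^*M)=(\cH^i(M)\otimes_kk')^S=\cH^i(M)\otimes_kk'
  \]
  for every $i$. Thus $M=0$.
\end{proof}

The second observation is the source of the obstruction.

\begin{lemma}\label{L:rank}
  Let $K$ be a field of characteristic $p>0$ and let $E=(\Z/p\Z)^n$ with
  $n\geq1$. Let $C$ be a compact object of $\D(K[E])$ with $\cH^0(C)\neq0$,
  whose cohomology lies in degrees $[0,\ell]$ and has total dimension $d$. Then
  \[
    n+\ell\leq(\ell+1)(d-1).
  \]
\end{lemma}
\begin{proof}
  Write $H^i(E,-)=\Hom_{\D(K[E])}(K,-[i])$ and $h_i=\dim H^i(E,K)$. By the
  K\"unneth formula, $\sum_ih_it^i=(1-t)^{-n}$. Hence
  $h_{i+1}/h_i=(n+i)/(i+1)\geq1$ for all $i\geq0$.

  As $C$ is compact, we may represent it by a bounded complex of projective
  modules \cite[Tag 07LT]{Stacks}. If its top term has degree greater than
  $\ell$, then the differential into that term is surjective and can be split
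  off. So we may assume that $C^i=0$ for $i>\ell$. Projective $K[E]$-modules
  are injective, and therefore $H^{\ell+1}(E,C)=\cH^{\ell+1}(C^E)=0$.

  The only simple $K[E]$-module is $K$. Choose an injection $K\to\cH^0(C)$, and
  let $C'$ be the cone of the resulting map $K\to C$. The cohomology of $C'$
  lies in degrees $[0,\ell]$ and has total dimension $d-1$. Thus $C'$ is an
  iterated extension of $d-1$ objects $K[-i]$ with $0\leq i\leq\ell$, each of
  which has $\dim H^\ell(E,K[-i])=h_{\ell-i}\leq h_\ell$. The exact sequence
  \[
    H^\ell(E,C')\to H^{\ell+1}(E,K)\to H^{\ell+1}(E,C)=0
  \]
  now gives $h_{\ell+1}\leq(d-1)h_\ell$, which is the stated inequality.
\end{proof}

\section{Compact generation of classifying stacks}\label{S:proof}
In this section, we deduce Theorem~\ref{MT}, whose notation we keep. The group
$G'$ is smooth and connected over $\kbar$. By Chevalley's theorem
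\cite[Thm.~1.1]{Con02}, it has a unique smooth connected affine normal subgroup
$N$ such that $A=G'/N$ is an abelian variety. So $G'$ is semi-abelian if and
only if $N$ is a torus. Fix a maximal torus $T\subseteq N$.

We use two classical facts about a smooth connected affine group $N$ over an
algebraically closed field.
\begin{enumerate}
\renewcommand{\theenumi}{G\arabic{enumi}}
\item\label{G:additive} If $N$ is not a torus, then it contains $\Ga$
  \cite[6.2.10, 6.3.4]{Spr98}.
\item\label{G:cartan} The connected centralizer of $T$ in $N$ is smooth with
  Lie algebra $(\Lie N)^T$, and it is the product of $T$ and a unipotent group
  \cite[5.4.7, 6.3.2, 6.4.2]{Spr98}.
\end{enumerate}

\begin{lemma}\label{L:affinization}
  The affinization of $G'$ is unipotent if and only if $T$ acts trivially on
  every representation of $G'$. In that case, $N=T\times U$ with $U$ unipotent.
\end{lemma}
\begin{proof}
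  If the affinization is unipotent, then every finite-dimensional
  representation of $G'$ is an iterated extension of trivial ones. All its
  $T$-weights are then zero, so $T$ acts trivially.

  Conversely, suppose that $T$ acts trivially on every representation of $G'$.
  One such representation is $\Lie N$, so $N=T\times U$ by \eqref{G:cartan}. If
  $W$ is a non-zero representation of $G'$, then $W^N=W^U\neq0$. This subspace
  is a representation of $A$, and it is trivial because
  $\Gamma(A,\Orb_A)=\kbar$. Hence $W^{G'}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
  Suppose first that $k$ has characteristic $p>0$ and that $G'$ is not
  semi-abelian. By \eqref{G:additive}, the group $G(\kbar)$ contains
  $(\kbar,+)$, so it has a subgroup $E_n\cong(\Z/p\Z)^n$ for every $n\geq1$.
  Let $P$ be a non-zero compact object of $\Dqc(B_kG)$. It is perfect, so after
  a shift $\cH^0(P)\neq0$ and the cohomology of $P$ lies in some interval
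  $[0,\ell]$ and has finite total dimension $d$. By \eqref{F:push} and
  \eqref{F:finite}, its pullback to $B_{\kbar}E_n$ is a compact object of
  $\D(\kbar[E_n])$ with the same $\ell$ and $d$. For large $n$, this
  contradicts Lemma~\ref{L:rank}. So $0$ is the only compact object, and
  $\Dqc(B_kG)$ is not compactly generated.

  From now on, suppose that $k$ has characteristic zero or that $N$ is a torus.
  Choose a finite extension $k'/k$ inside $\kbar$ over which the subgroups
  $T\subseteq N$ of $\Gbar$ are defined, say by
  $T_0\subseteq L\subseteq G_{k'}$. The separated scheme $\Gbar/N$ is covered,
  as a set, by finitely many translates of the proper scheme $A$. So it is
  proper, and hence so is $G_{k'}/L$. Proposition~\ref{P:generators} with $S=1$
  shows that $\Dqc(B_kG)$ is compactly generated.

  If $G$ is affine, then $A$ is trivial and $G_{k'}/L$ is finite. The
  generators $P_V=(f_*V)^\vee$ are then representations of $G$, which proves
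  \eqref{MT:reps}. For \eqref{MT:irreps}, apply Proposition~\ref{P:generators}
  to the subgroup $G$ itself, over $k$ and with $S=1$. The generators are then
  the duals of the irreducible representations, and these are again
  irreducible.

  For \eqref{MT:one}, suppose that the affinization of $G'$ is unipotent. By
  Lemma~\ref{L:affinization}, we may take $S=T_0$ in
  Proposition~\ref{P:generators}, and $L/T_0$ is unipotent; all of this can be
  checked over $\kbar$. The only irreducible representation of $L/T_0$ is the
  trivial one, so the proposition yields a single compact generator.

  Conversely, let $P$ be a compact generator. Let $t$ be the composite
  \[
    B_{\kbar}T\xrightarrow{\ u\ }B_{\kbar}G'\xrightarrow{\ v\ }B_kG.
  \]
  The morphism $v$ is affine, since $\Gbar/G'$ is finite over $\kbar$. Let
  $\Lambda$ be the set of characters of $T$ that occur in some representation
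  of $G'$, and regard $\chi\in\Lambda$ as a line bundle on $B_{\kbar}T$. There
  is a non-zero map $u^*W\to\chi$ for some representation $W$ of $G'$. Hence
  $u_*\chi\neq0$ by adjunction, and $t_*\chi\neq0$ because $v$ is affine. Since
  $P$ generates, there is an integer $i$ with
  \[
    0\neq\Hom(P,\R t_*\chi[i])=\Hom(t^*P,\chi[i])
    =\bigl(\cH^i((t^*P)^\vee)\otimes\chi\bigr)^T,
  \]
  where the last step uses \eqref{F:dual} and \eqref{F:linred}. The cohomology
  of the perfect complex $(t^*P)^\vee$ has finitely many weights, so $\Lambda$
  is finite. Tensor products show that $\Lambda$ is closed under addition, and
  the character group of $T$ is torsion-free. Thus $\Lambda=\{0\}$, and the
  affinization of $G'$ is unipotent by Lemma~\ref{L:affinization}.
\end{proof}

\begin{remark}
  Whenever a single compact generator exists, the proof exhibits one, in any
  characteristic. It is $(\R f_*\Orb_{BL})^\vee$, whose underlying complex of
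  $k$-vector spaces is the dual of $\R\Gamma(G_{k'}/L,\Orb)$.
\end{remark}

\begin{thebibliography}{ABIM10}

\bibitem[ABIM10]{ABIM10}
L.~L. Avramov, R.-O. Buchweitz, S.~B. Iyengar and C.~Miller,
\emph{Homology of perfect complexes},
Adv. Math. \textbf{223} (2010), 1731--1781.

\bibitem[BFN10]{BFN10}
D.~Ben-Zvi, J.~Francis and D.~Nadler,
\emph{Integral transforms and Drinfeld centers in derived algebraic geometry},
J. Amer. Math. Soc. \textbf{23} (2010), 909--966.

\bibitem[BLS16]{BLS16}
D.~Bergh, V.~A. Lunts and O.~M. Schn\"urer,
\emph{Geometricity for derived categories of algebraic stacks},
Selecta Math. (N.S.) \textbf{22} (2016), 2535--2568.

\bibitem[Bri09]{Bri09}
M.~Brion, \emph{Anti-affine algebraic groups},
J. Algebra \textbf{321} (2009), 934--952.

\bibitem[Car83]{Car83}
G.~Carlsson, \emph{On the homology of finite free $(\Z/2)^n$-complexes},
Invent. Math. \textbf{74} (1983), 139--147.

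\bibitem[Con02]{Con02}
B.~Conrad, \emph{A modern proof of Chevalley's theorem on algebraic groups},
J. Ramanujan Math. Soc. \textbf{17} (2002), 1--18.

\bibitem[Hel59]{Hel59}
A.~Heller, \emph{A note on spaces with operators},
Illinois J. Math. \textbf{3} (1959), 98--100.

\bibitem[HNR19]{HNR19}
J.~Hall, A.~Neeman and D.~Rydh,
\emph{One positive and two negative results for derived categories of algebraic
stacks}, J. Inst. Math. Jussieu \textbf{18} (2019), 1087--1111.

\bibitem[HR15]{HR15}
J.~Hall and D.~Rydh,
\emph{Algebraic groups and compact generation of their derived categories of
representations}, Indiana Univ. Math. J. \textbf{64} (2015), 1903--1923.

\bibitem[HR17]{HR17}
J.~Hall and D.~Rydh, \emph{Perfect complexes on algebraic stacks},
Compos. Math. \textbf{153} (2017), 2318--2367.

\bibitem[Nee14]{Nee14}
A.~Neeman, \emph{The homotopy category of injectives},
Algebra Number Theory \textbf{8} (2014), 429--456.

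\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck (eds.), \emph{Sch\'emas en groupes I},
Lecture Notes in Math., vol.~151, Springer, 1970.

\bibitem[Spr98]{Spr98}
T.~A. Springer, \emph{Linear algebraic groups}, 2nd ed.,
Progr. Math., vol.~9, Birkh\"auser, 1998.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Ste25]{Ste25}
G.~Stefanich, \emph{Dualizability of derived categories of algebraic stacks},
preprint, 2025, arXiv:2509.14231.

\end{thebibliography}
\end{document}
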